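\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\init}{in}

\begin{document}

\title[Norm Bounds for Hilbert Polynomial Roots]{Norm Bounds for the Roots of Hilbert Polynomials of Polarized Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B. Braun deduced from Stanley's non-negativity theorem that the roots of Ehrhart polynomials of degree $d$ have norm $O(d^2)$. We bound the roots of Hilbert polynomials of polarized varieties, for which non-negativity fails. For anticanonically polarized, Calabi--Yau and canonically polarized manifolds of dimension $d$ the bound is $O(d^2\log d)$, which is optimal up to the logarithm. For an arbitrary polarized manifold it is polynomial in $d$ and linear in the ratio of the two leading coefficients.
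\end{abstract}
\maketitle

Let $X$ be a normal complex projective variety of dimension $d\geq1$ and let $L$ be an ample Cartier divisor on $X$. We call $(X,L)$ a \textit{polarized variety}, and a \textit{polarized manifold} if $X$ is smooth. Its \textit{Hilbert polynomial} $H(t)=\chi(X,tL)$ has degree $d$ and leading coefficient $L^d/d!$. The Hilbert polynomials of polarized toric varieties are exactly the Ehrhart polynomials of lattice polytopes. We refer to \cite{KM} and \cite{L} for singularities of pairs, vanishing theorems and multiplier ideals.

Beck, De Loera, Develin, Pfeifle and Stanley \cite{BDDPS} proved a factorial bound for the roots of Ehrhart polynomials, predicted a polynomial one, and asked how far such bounds extend to other Hilbert polynomials. Braun \cite{B} proved that $|z+\frac12|\leq d(d-\frac12)$ for every root $z$ of a non-zero, non-negative combination of the polynomials $\binom{t+d-j}{d}$, $0\leq j\leq d$. Quadratic growth does occur \cite{BHW,BD}. Braun's hypothesis holds for Ehrhart polynomials by Stanley's theorem \cite{S}, but it fails already for a del Pezzo surface of degree one, where $L=-K_X$ has a base point and
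$$\sum_{t\geq0}H(t)x^t=\frac{1-x+x^2}{(1-x)^3}.$$

Much less is known outside the toric case. For Fano manifolds, Golyshev \cite{G} proposed that the roots lie in a narrow vertical strip, and counterexamples were found in \cite{BGM}. Applying Braun's theorem to the base point free multiple of $-K_X$ supplied by \cite{H} gives a norm bound $O(d^3)$ for these manifolds. For general polarized manifolds, Koll\'ar and Matsusaka \cite{KoM} showed that the two leading coefficients of $H$ bound all the others. Lu and Xiao \cite{LX} made this effective, with constants coming from effective very ampleness theorems. We know of no earlier root bound in this generality that is polynomial in $d$. We prove the following two results, in which $C$ is an absolute constant; one may take $C=10^6$.

\begin{Theorem}\label{main}
Let $(X,L)$ be a polarized variety of dimension $d$. Suppose that $(X,\Delta)$ is a klt pair and that $\sigma L-(K_X+\Delta)$ is nef for some real $\sigma\geq0$. If the roots of $H$ are numbered so that $|z_1|\geq\cdots\geq|z_d|$, then
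$$|z_j|\leq C\,(d+1+\sigma)\,\frac dj\,\log\frac{2d}{j}\qquad(1\leq j\leq d).$$
\end{Theorem}

\begin{Theorem}\label{slope}
Let $(X,L)$ be any polarized manifold of dimension $d$, and put
$$\nu=3d+\frac{K_X\cdot L^{d-1}}{L^d}.$$
Every root of $H$ has norm at most $Cd^{3/2}\nu$. If $L$ is globally generated, every root has norm at most $6d\nu$.
\end{Theorem}

In Theorem \ref{main} one can take $\sigma=0$ for every polarization of a toric, Fano or Calabi--Yau variety with klt singularities, and $\sigma=1$ when $L=K_X$. In all these cases the roots have norm $O(d^2\log 2d)$, although $L$ is not assumed to have any sections. Examples at the end of this note show that Theorem \ref{main} is optimal up to the logarithm for every $j\leq d/4$. They also show that the second bound of Theorem \ref{slope} is optimal up to a constant, and the first up to $\sqrt d$. We have not been able to remove either of these two factors.

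Our proofs replace the signs of the coefficients of $H$ by the size of its values at integers. The geometric input is the following estimate, which we prove last; see \cite{YZ} for another effective bound on $h^0$.

\begin{Proposition}\label{sections}
Let $(X,L)$ be a polarized variety of dimension $d$ and let $G$ be an ample $\Q$-Cartier $\Q$-divisor on $X$. Then
$$h^0(X,\lfloor G\rfloor)\leq\frac{(G+(d+1)L)^d}{d!}.$$
\end{Proposition}

\noindent For Theorem \ref{slope} we also use a linear bound in Fujita's freeness conjecture, due to J. Han. The sharp bound was proved later in \cite{O}.

\begin{Theorem}\label{han}
(see \cite[Theorem 1.1]{H}.) If $(X,L)$ is a polarized manifold of dimension $d$, then $K_X+mL$ is globally generated for every integer $m\geq2d$.
\end{Theorem}

The next lemma passes from integer values to complex ones. The inequalities of Bernstein and Markov used below can be found in \cite{BE}.

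\begin{Lemma}\label{sample}
Let $f$ be a polynomial of degree $d$, let $M\geq d$, and suppose that $|f(m)|\leq(m+M)^d$ for all integers $m\geq M$. Put $b=66M$. Then
$$|f(t)|\leq2(t+b)^d\quad(t\geq0)\qquad\text{and}\qquad|f(z)|\leq2\bigl(\sqrt{|z|}+\sqrt b\bigr)^{2d}\quad(z\in\C).$$
\end{Lemma}

\begin{proof}
Let $h=\lceil M/d\rceil$ and $M'=dh$, so that $M\leq M'\leq2M$. At the integers $M'+ih$, $0\leq i\leq d$, we have $|f|\leq(3M')^d$. For $0\leq t\leq M'$, Lagrange interpolation at these points gives
$$|f(t)|\leq(3M')^d(2M')^d\frac{2^d}{h^d\,d!}\leq(12eM')^d\leq b^d.$$

Let $Q(t)=f(t)/(t+b)^d$ and let $\Lambda$ be the supremum of $|Q|$ on $[0,\infty)$. The substitution $t=b\tan^2(\theta/2)$ turns $Q$ into a cosine polynomial of degree at most $d$. By Bernstein's inequality,
$$|Q'(t)|\leq d\Lambda\,\frac{d\theta}{dt}\leq\frac{d\Lambda}{\sqrt{bt}}\leq\frac\Lambda8\qquad(t\geq M).$$
Comparing $Q(t)$ with $Q(\lceil t\rceil)$ for $t\geq M'$, we get $\Lambda\leq1+\Lambda/8$. Hence $\Lambda\leq2$, which is the first claim. It follows that $f(-w^2)/(w+\sqrt b)^{2d}$ has modulus at most $2$ on the imaginary axis. This function is bounded and holomorphic on $\operatorname{Re}w\geq0$, so the maximum principle gives the second claim.
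\end{proof}

In the next two proofs, $f$ denotes the monic polynomial $d!\,H/L^d$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $M=d+1+\sigma$. For an integer $m>\sigma$, Kawamata--Viehweg vanishing gives $H(m)=h^0(X,mL)$, so $0\leq f(m)\leq(m+M)^d$ by Proposition \ref{sections}.

Now let $m\geq1$ and let $\pi:Y\to X$ be a resolution. Since $X$ has rational singularities, Serre duality and vanishing on $Y$ give
$$|H(-m)|=h^0(Y,K_Y+m\pi^*L)\leq h^0(X,K_X+mL).$$
For rational $\sigma'>\sigma$, choose an effective $D\sim_\Q\sigma'L-(K_X+\Delta)$. The divisor $G=K_X+\Delta+D+mL$ satisfies $\lfloor G\rfloor\geq K_X+mL$ and $G\sim_\Q(m+\sigma')L$. Applying Proposition \ref{sections} and letting $\sigma'\to\sigma$, we get $|f(-m)|\leq(m+M)^d$. Lemma \ref{sample} thus applies to both $f(t)$ and $f(-t)$, and with $b=66M$,
$$|f(t)|\leq2(|t|+b)^d\qquad\text{for all real }t.$$

On the closed upper half-plane, define
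$$g(z)=z+3bi\log\Bigl(e-\frac{iz}{3b}\Bigr).$$
Here $\operatorname{Im}g\geq3b$, and $g(z)/z\to1$ at infinity. For real $t$ and $y=|t|/(3b)$ we have $|\operatorname{Re}g(t)|=3b(y+\arctan(y/e))$. If $y\geq1$ then $\arctan(y/e)>\frac13$, and if $y\leq1$ then $\sqrt{y^2+1}>y+\frac13$. In both cases $|g(t)|\geq|t|+b$. By the maximum principle, $|f|\leq2|g|^d$ on the upper half-plane. As $f$ is real, it follows that for every $y>0$,
$$\max_{|z|=3by}|f(z)|\leq2(3by)^d\Bigl(1+\frac{\log(e+y)+\pi/2}{y}\Bigr)^d.$$

Take $y=10\frac dj\log\frac{2d}j$ and $R=3by$. Since $e+y\leq13(d/j)^2$, we have $\log(e+y)+\pi/2\leq10\log\frac{2d}{j}$. Therefore
\begin{equation}\label{circle}
\max_{|z|=R}|f(z)|\leq2e^jR^d.
\end{equation}
By Jensen's formula the left side is at least $\prod_i\max(|z_i|,R)\geq|z_j|^jR^{d-j}$. Hence $|z_j|\leq2eR$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}]
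By Theorem \ref{han}, the divisor $B=K_X+3dL$ is globally generated and $B-dL$ is nef. So $B$ is ample and $\nu=B\cdot L^{d-1}/L^d\geq d$. The Khovanskii--Teissier inequalities give
\begin{equation}\label{KT}
B^k\cdot L^{d-k}\leq\nu^kL^d\qquad(0\leq k\leq d).
\end{equation}
For an integer $m\geq1$ we have $|H(-m)|=h^0(X,K_X+mL)$. Apply Proposition \ref{sections} to $G=K_X+mL+D$, with $D\sim_\Q3dL$ effective. Together with (\ref{KT}) this gives
\begin{equation}\label{negative}
|f(-m)|\leq(m+\nu+d+1)^d\leq(m+3\nu)^d.
\end{equation}

At positive integers, higher cohomology need not vanish. Let $X=X_0\supset X_1\supset\cdots\supset X_d$ be cut out by general members of $|B|$. The restriction sequences give
$$\chi(X_k,kB+mL)=\chi(X_k,(k+1)B+mL)-\chi(X_{k+1},(k+1)B+mL).$$
On $X_k$ we have $(k+1)B+mL=K_{X_k}+(m+3d)L$, so by Kodaira vanishing,
$$H(m)=\sum_{k=0}^d(-1)^kh^0(X_k,(k+1)B+mL).$$
By (\ref{KT}), and Proposition \ref{sections} on $X_k$ when $k<d$, the $k$th term has absolute value at most $L^d\nu^k(m+(k+3)\nu)^{d-k}/(d-k)!$. Hence
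\begin{equation}\label{positive}
\frac{|f(m)|}{m^d}\leq\sum_{k\geq0}\Bigl(\frac{d\nu}m\Bigr)^ke^{(k+3)d\nu/m}\leq4\qquad(m\geq4d\nu).
\end{equation}

Put $T=10^4d\nu$ and $F(u)=(u/T)^df(T/u)$, a polynomial with $F(0)=1$. By (\ref{negative}), Lemma \ref{sample} applies to $f(-t)$ with $b=198\nu$. For $|u|\leq2$ it gives
$$|F(u)|\leq2\bigl(1+\sqrt{2b/T}\bigr)^{2d}\leq2^{1+\sqrt d}.$$
Let $r=\lceil\sqrt d\,\rceil$ and let $F_r$ be the Taylor polynomial of $F$ of degree $r$. Cauchy's estimates give $|F-F_r|\leq2$ on the unit disc. By (\ref{negative}) and (\ref{positive}), $|F_r|\leq6$ at the points $\pm T/m$, for integers $m\geq T$. Every point of $[-1,1]$ is within $1/T$ of one of these. If $\Lambda$ is the maximum of $|F_r|$ on $[-1,1]$, then Markov's inequality gives $\Lambda\leq6+r^2\Lambda/T$, so $\Lambda\leq12$. Bernstein's growth estimate now yields
$$|F_r(u)|\leq\Lambda\bigl(|u|+\sqrt{1+|u|^2}\bigr)^r\leq12e^{r|u|}\qquad(u\in\C).$$
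Thus
\begin{equation}\label{disc}
|F(u)|\leq35\qquad(|u|\leq1/r).
\end{equation}
By the Schwarz lemma, $F$ has no zero with $|u|<1/(36r)$. So every root of $f$ has norm at most $36rT\leq Cd^{3/2}\nu$.

Finally, suppose that $L$ is globally generated, and let $Y_k$ be the intersection of $k$ general members of $|L|$. Newton's interpolation formula, adjunction and Kodaira vanishing give
$$(-1)^dH(-t)=\chi(X,K_X+tL)=\sum_{k=0}^da_k\binom{t-1}{k},\qquad a_k=h^0(Y_k,K_X+(k+1)L).$$
Here $a_d=L^d$. For $i\geq1$, Proposition \ref{sections} on $Y_{d-i}$, with $G$ linearly equivalent over $\Q$ to the restriction of $B$, gives $a_{d-i}\leq L^d(3\nu)^i/i!$. For complex $t$ with $|t|>d$ we have $|\binom{t-1}{d-i}/\binom{t-1}{d}|\leq(d/(|t|-d))^i$. The ratio of the sum of the terms with $k<d$ to the last term therefore has modulus at most $\exp(3d\nu/(|t|-d))-1$. This is less than $1$ when $|t|>6d\nu$.
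\end{proof}

It remains to prove Proposition \ref{sections}. We first produce a controlled singularity at a very general point. The function $\Phi_m$ below, and the use of the Brunn--Minkowski inequality to show that a minimizer is centered at a point, are those of the proof of Fujita's conjecture in \cite{O}. There the variety is smooth and the point is prescribed. We need singular varieties but may let the point move, so we give the argument in full. From now on, fix $n$ such that $jL$ is very ample for all $j\geq n$.

\begin{Lemma}\label{point}
Let $(X,L)$ be a polarized variety, and let $\Sigma$ be a countable union of proper closed subsets that contains the singular locus. Let $c>d+1$ and $\eta>0$ be rational. Then there are a point $x\notin\Sigma$, a non-zero section $s\in H^0(X,lL)$ vanishing at $x$, and a rational number $0<\lambda\leq c/l$, such that the multiplier ideal $\cJ(s^\lambda)$ is trivial at $x$ and $\cJ(s^\lambda\m_x^\eta)$ is not.
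\end{Lemma}

\begin{proof}
By a \textit{valuation} we mean a quasi-monomial valuation $v$ of $\C(X)$, possibly trivial, whose closed center on $X$ is not contained in $\Sigma$. Let $A(v)$ be its log discrepancy; see \cite{JM}. Put $N_m=h^0(X,mL)$. For $m\geq n$ and a basis $\mathbf s=(s_i)$ of $H^0(X,mL)$, define
$$\Phi_m(v,\mathbf s)=\log\Bigl(\frac1{N_m}\sum_ie^{-v(s_i)/m}\Bigr)+\frac{A(v)}c,\qquad\phi_m=\inf_{v,\mathbf s}\Phi_m(v,\mathbf s)\leq0.$$

\textit{The infimum is attained.} For each basis choose a log resolution $\pi:Y\to X$ of $X$ and the divisors of the $s_i$, with simple normal crossing divisor $\sum E_j$. By generic smoothness and Noetherian induction on the variety of bases, we may arrange that the integers $\operatorname{ord}_{E_j}(s_i)$ and $A(E_j)$, for $\pi(E_j)\not\subset\Sigma$, are bounded independently of the basis. Replacing $v$ by the monomial valuation on $Y$ with weights $v(E_j)$ preserves each $v(s_i)$, does not increase $A(v)$, and does not shrink the center. So $\phi_m$ is the least of the infima of finitely many continuous functions of the weights, each defined on a closed orthant. Some $v(s_i)$ is zero, so $\Phi_m\geq A(v)/c-\log N_m$. These functions therefore tend to infinity, and attain their infima.

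\textit{For suitable $m$, a minimizer is centered at a point.} Choose $0<\delta<1$ with
\begin{equation}\label{delta}
e^{-\delta}\,\frac{1-\delta^{d+1}}{d+1}>\frac1c.
\end{equation}
There are arbitrarily large $m$ such that $\phi_j\geq\phi_m-\delta$ for all $\delta m\leq j\leq m$. Indeed, take a sequence realizing $\liminf\phi_m$ if this is finite, and take successive record minima otherwise. Fix such an $m$. Let $v$ be a minimizer that is monomial on some $Y$, with positive weights $w_1,\ldots,w_r$ along a stratum $Z'$ of $E_1\cap\cdots\cap E_r$. Suppose that $Z=\pi(Z')$ has dimension $k>0$.

Take a very general $z\in Z'$. Then $x=\pi(z)$ is a smooth point of $Z$ outside $\Sigma$, the map $Z'\to Z$ is smooth at $z$, and no other $E_j$ contains $z$. Choose $\xi_0,\ldots,\xi_k\in H^0(X,nL)$ such that the functions $t_i=\xi_i/\xi_0$ restrict to local parameters on $Z$ at $x$. Extend them to local parameters $y_1,\ldots,y_{d-k},t_1,\ldots,t_k$ on $Y$ at $z$, with $y_j$ defining $E_j$ for $j\leq r$. Put $w_j=0$ for $j>r$. Order the monomials $y^\alpha t^\beta$ first by $w\cdot\alpha$, then by $|\beta|=\sum\beta_i$, and then lexicographically. After trivializing $L$ near $x$, each non-zero section $s$ has a least exponent $\init(s)=(\alpha,\beta)$, and $v(s)=w\cdot\alpha$. Let $\Gamma_j$ be the set of these exponents for $H^0(X,jL)$. Then $|\Gamma_j|=N_j$ and $\Gamma_i+\Gamma_j\subset\Gamma_{i+j}$. Put
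$$\Gamma_j(\alpha)=\{\beta:(\alpha,\beta)\in\Gamma_j\},\qquad S_j=\sum_{(\alpha,\beta)\in\Gamma_j}e^{-w\cdot\alpha/m}.$$

A basis with distinct least exponents is adapted to the filtration by $v$, so it minimizes $\Phi_m(v,\cdot)$. Thus $\phi_m=\log(S_m/N_m)+A(v)/c$. Testing $\phi_j$ with the valuation $\frac jmv$ gives $\phi_j\leq\log(S_j/N_j)+A(v)/c$ for $n\leq j\leq m$. Hence
\begin{equation}\label{compare}
S_j/S_m\geq e^{-\delta}N_j/N_m\qquad(\delta m\leq j\leq m).
\end{equation}
Let $v_\epsilon$ be obtained from $v$ by giving each $t_i$ the weight $\epsilon$. Its center contains $x$, and $A(v_\epsilon)=A(v)+k\epsilon$. On our basis it takes the values $w\cdot\alpha+\epsilon|\beta|$ when $\epsilon$ is small. Minimality, differentiated at $\epsilon=0$, gives
\begin{equation}\label{upper}
\sum_{(\alpha,\beta)\in\Gamma_m}e^{-w\cdot\alpha/m}|\beta|\leq\frac{km}cS_m.
\end{equation}

We bound this sum from below. A section that does not vanish identically on $Z$ restricts on $Z'$ to a power series in $t$ alone, so its least exponent has $\alpha=0$. Thus $|\Gamma_j(0)|$ is at least the rank of the restriction of $H^0(X,jL)$ to $Z$. Under $|nL|$, the variety $Z$ has degree at least $n^k$, and a general projection maps it birationally onto a hypersurface of that degree in $\PP^{k+1}$. For $i\geq n^k$, forms of degree $i$ on this hypersurface span a space of dimension at least
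$$\sum_{a=0}^{n^k-1}\binom{i-a+k}{k}\geq\frac{n^k(i-n^k)^k}{k!}.$$
Write $j=in+n'$ with $n\leq n'<2n$, and multiply these forms by a section of $n'L$ that is non-zero on $Z$. With $C_1=2n+n^{d+1}$ we obtain
$$k!\,|\Gamma_j(0)|\geq(j-C_1)^k\qquad(j>C_1).$$
Products of the $\xi_i$ also show that $\{0,1\}^k\subset\Gamma_{kn}(0)$.

For non-empty finite sets $P,P'\subset\N^k$, the Brunn--Minkowski inequality for $P+[0,1]^k$ and $P'+[0,1]^k$ says that
$$|P+P'+\{0,1\}^k|^{1/k}\geq|P|^{1/k}+|P'|^{1/k}.$$
Fix $\alpha$, and put $\rho=(k!\,|\Gamma_m(\alpha)|)^{1/k}$ and $C_2=C_1+dn$. For $j=m-C_2-i\geq0$ with $i\geq1$, take $P=\Gamma_j(\alpha)$ and $P'=\Gamma_{m-j-kn}(0)$. We get $k!\,|\Gamma_j(\alpha)|\leq\max(\rho-i,0)^k$. Summing over $i$ gives
$$\sum_{j<m-C_2}|\Gamma_j(\alpha)|\leq\frac{\rho}{k+1}\,|\Gamma_m(\alpha)|\leq\frac1k\sum_{\beta\in\Gamma_m(\alpha)}\Bigl(|\beta|+\frac k2\Bigr).$$
For the last inequality, note that $\Gamma_m(\alpha)+[0,1]^k$ has the same volume as the simplex $\{\beta\geq0:|\beta|\leq\rho\}$. Among subsets of the orthant with this volume, the simplex has the least mean coordinate sum, namely $k\rho/(k+1)$.

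Multiply by $e^{-w\cdot\alpha/m}$, sum over $\alpha$, and use (\ref{upper}) and (\ref{compare}). The result is
$$\frac mc+\frac12\geq e^{-\delta}\sum_{\delta m\leq j<m-C_2}\frac{N_j}{N_m}=e^{-\delta}m\Bigl(\frac{1-\delta^{d+1}}{d+1}+o(1)\Bigr).$$
The error term does not depend on $v$ or $Z$, so this contradicts (\ref{delta}) for large $m$. We may therefore fix $m$ and a minimizer $(v,\mathbf s)$ whose center is a point $x\notin\Sigma$.

\textit{Construction of $s$.} For a probability vector $p=(p_i)$, put $\mathcal E(p)=-\sum p_i\log(N_mp_i)$. By concavity of the logarithm, for all real $a_i$,
$$\mathcal E(p)-\sum p_ia_i\leq\log\Bigl(\frac1{N_m}\sum e^{-a_i}\Bigr),$$
with equality when $p_i$ is proportional to $e^{-a_i}$. Let $\mathcal P=\{p:\mathcal E(p)\geq\phi_m\}$. Taking $a_i=v(s_i)/m$ shows that
$$\sum p_iv(s_i)\geq mA(v)/c\qquad\text{for every }p\in\mathcal P.$$
Now let $u$ be a divisorial valuation whose center contains $x$. Let $\tau\geq0$ minimize $\Phi_m(\tau u,\mathbf s)$, and take $p_i$ proportional to $e^{-\tau u(s_i)/m}$. Differentiating in $\tau$ gives
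$$\sum p_iu(s_i)\leq mA(u)/c,$$
with equality if $\tau>0$. Consequently $\mathcal E(p)=\Phi_m(\tau u,\mathbf s)\geq\phi_m$, so this $p$ lies in $\mathcal P$.

Choose $s_0\in H^0(X,mL)$ with $s_0(x)\neq0$. For a positive integer $h$, put $l=hm$ and let $V\subset H^0(X,lL)$ be spanned by the sections
$$s_0^{\,h-\sum\lfloor hp_i\rfloor}\prod s_i^{\lfloor hp_i\rfloor}\qquad(p\in\mathcal P).$$
Its base ideal $\mathfrak a$ satisfies $u(\mathfrak a)\leq lA(u)/c$ for all $u$ as above, and $v(\mathfrak a)\geq lA(v)/c-\sum v(s_i)$. Put $\lambda=(1-\epsilon)c/l$, with $\epsilon>0$ rational. Then $\cJ(\mathfrak a^\lambda)$ is trivial at $x$. If $\epsilon$ is small and $h$ is large, then $\lambda<1$, $v(\mathfrak a)>0$ and
$$\lambda v(\mathfrak a)+\eta\,v(\m_x)>A(v).$$
A general $s\in V$ has $\cJ(s^\lambda)=\cJ(\mathfrak a^\lambda)$ near $x$ by \cite[\S9.2]{L}, and $v(s)\geq v(\mathfrak a)$. This $s$ has the required properties.
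\end{proof}

We now reduce to characteristic $p$, where the section $s$ lets us generate the quotient of a local ring by a Frobenius power of its maximal ideal. Generation of such quotients was studied in \cite{MS}, and the idea of exploiting the motion of a general point goes back to \cite{EKL}. We use the following form of a theorem of Hara and Yoshida \cite[Theorem 6.8]{HY}. Given an ideal $\mathfrak b$ on a smooth complex variety and a rational $t>0$, spread them out over a finitely generated ring. Then over all closed points of a dense open subset of the base, $\cJ(\mathfrak b^t)$ reduces to the test ideal $\tau(\mathfrak b^t)$. By \cite{BMS}, at a smooth closed point with maximal ideal $\m$, the inclusion $\tau(\mathfrak b^t)\subset\m$ holds if and only if $\mathfrak b^{\lceil tq\rceil}\subset\m^{[q]}$ for all powers $q$ of $p$, or equivalently for all large ones.

\begin{proof}[Proof of Proposition \ref{sections}]
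We may assume that $h=h^0(X,\lfloor G\rfloor)>0$ and, after adding a principal divisor, that $G$ is effective. Let $g_1,\ldots,g_h\in\C(X)$ be a basis of $H^0(X,\lfloor G\rfloor)$ and let $rG$ be Cartier. Then $g_i^a\in H^0(X,rG)$ for $0\leq a\leq r$. Spread these data out to a flat projective family $\mathcal X$ over a finitely generated subring $R_0\subset\C$. After localizing $R_0$, the geometric fibers are integral, and on each of them the $g_i$ are independent, $rG$ is ample, and $jL$ is very ample for $j\geq n$.

Let $\Sigma$ be the union of the proper closed subsets of $X$ defined over the fraction field of $R_0$. Fix rational $c>d+1$ and $\eta>0$, and take $x,l,s,\lambda$ from Lemma \ref{point}. Both $x$ and $s$ are defined over a finitely generated subring $R_1\supset R_0$ of $\C$. Since $x\notin\Sigma$, the morphism $\Spec R_1\to\mathcal X$ given by $x$ is dominant.

Choose a positive integer $b$ with $b\lambda$ and $b\eta$ integral. Apply the Hara--Yoshida theorem near $x$ to $s^\lambda$ and to $(s^{b\lambda}\m_x^{b\eta})^{1/b}$. Put $C_3=1+b\lambda+b\eta$. Over every closed point of a dense open set $U\subset\Spec R_1$, the reduction of $x$ is a smooth point of its fiber, and its maximal ideal $\m$ satisfies
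\begin{equation}\label{frob}
s^{\lfloor\lambda q\rfloor}\notin\m^{[q]},\qquad s^{\lfloor\lambda q\rfloor}\m^{\lceil\eta q\rceil+C_3}\subset\m^{[q]}
\end{equation}
for every power $q$ of the characteristic. For the first statement, note that if it failed for one $q$, then taking Frobenius powers would give $\tau(s^\lambda)\subset\m$. For the second we have used that $s\in\m$.

The image of $U$ contains a dense open subset of $\mathcal X$. Hence there is a geometric fiber $X_\kappa$, over the algebraic closure $\kappa$ of a finite field, on which every closed point $x$ of a dense open set has a section $s$ of $lL$ satisfying (\ref{frob}) for all $q$. At such a point, multiply $s^{\lfloor\lambda q\rfloor}$ by a monomial in local parameters, of the largest degree for which the product stays outside $\m^{[q]}$. The product generates the socle of $\cO_x/\m^{[q]}$, and the degree of the monomial is at most $\eta q+C_3$. The parameters can be chosen as ratios of sections of $nL$. So if we put
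$$N(q)=\lceil(c+n\eta)q\rceil+n(C_3+1),\qquad W=H^0(X_\kappa,N(q)L),$$
then the image of $W$ in $\cO_x/\m^{[q]}$ contains the socle, for general $x$.

View $W$ as a subspace of the function field $K$ of $X_\kappa$. We claim that $W$ spans $K$ over $K^q$. If not, some non-zero $K^q$-linear map $\varphi:K\to K^q$ kills $W$. Let $t_1,\ldots,t_d$ be a separating transcendence basis. The monomials $t^\alpha$ with $0\leq\alpha_i<q$ form a basis of $K$ over $K^q$, so
$$\Psi=\sum_\alpha\varphi(t^\alpha)\prod_it_i^{\,q-1-\alpha_i}$$
is non-zero. At a general point $x$, these monomials are also a basis of $\cO_x$ over $\cO_x^q$, and $g\mapsto\varphi(g)(x)$ is a linear functional on $\cO_x/\m^{[q]}$ that kills the image of $W$. Put $a_i=t_i(x)$. The socle is generated by
$$\prod_i(t_i-a_i)^{q-1}=\sum_\alpha t^\alpha\prod_ia_i^{\,q-1-\alpha_i},$$
on which the functional takes the value $\Psi(x)\neq0$. This contradiction proves the claim.

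Choose $w_1,\ldots,w_{q^d}\in W$ independent over $K^q$. The products $g_i^qw_j$ are independent over $\kappa$, and they are sections of $\lceil q/r\rceil rG+N(q)L$. Since $G$ and $L$ are ample, and intersection numbers are constant in the family,
$$h\,q^d\leq h^0\bigl(X_\kappa,\lceil q/r\rceil rG+N(q)L\bigr)=\frac{(G+(c+n\eta)L)^d}{d!}\,q^d+o(q^d).$$
Let $q\to\infty$, and then let $c\to d+1$ and $\eta\to0$.
\end{proof}

To see how close the theorems are to being optimal, let $a\geq d$, let $X$ be the double cover of $\PP^d$ branched along a smooth hypersurface of degree $2a$, and let $L$ be the pullback of a hyperplane. Then $K_X=(a-d-1)L$ and
$$H(t)=\binom{t+d}{d}+\binom{t+d-a}{d}.$$
For $a=d$ this is the polynomial studied by Braun and Develin \cite{BD}. Put $c_k=\frac{a-d-1}2+k$ for $1\leq k\leq d$, so that $0<c_k<a$ and $\sum c_k=da/2$. At $t=\frac{a-d-1}2+iy$ with $y>0$, we have $d!\,H(t)=\prod(iy+c_k)+\prod(iy-c_k)$. This vanishes exactly when $\sum\arctan(c_k/y)$ is an odd multiple of $\pi/2$. That sum decreases to zero as $y\to\infty$, and it is at least $\pi da/(8y)$ for $y\geq a$. Counting conjugate roots as well, we find that
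$$|z_j|\geq\frac{da}{4j}\qquad(1\leq j\leq d/4).$$
In this example $\nu\leq3a$, and the least admissible $\sigma$ with $\Delta=0$ has $d+1+\sigma\leq2a$. The values $a=d$, $d+1$ and $d+2$ give anticanonically polarized, Calabi--Yau and canonically polarized manifolds. So in each of these three classes, the largest root in dimension $d$ has norm $d^{2+o(1)}$.

The proofs also bound every coefficient of $H$. Write $H(t)=\sum_j\tau_jt^{d-j}/(d-j)!$, so that $\tau_j=\operatorname{td}_j(X)\cdot L^{d-j}$ when $X$ is smooth. Apply Cauchy's estimates to (\ref{circle}) and (\ref{disc}), and use $d!/(d-j)!\geq(d/e)^j$. For $1\leq j\leq d$ and an absolute constant $C'$, this gives
$$\frac{|\tau_j|}{L^d}\leq\Bigl(\frac{C'(d+1+\sigma)\log(2d/j)}{j}\Bigr)^j\qquad\text{and}\qquad\frac{|\tau_j|}{L^d}\leq\bigl(C'\sqrt d\,\nu\bigr)^j$$
under the hypotheses of Theorems \ref{main} and \ref{slope} respectively. The second inequality is a form of the Koll\'ar--Matsusaka theorem in which the dependence on the dimension is polynomial for each $j$. We leave open whether the root bound $O(d\nu)$, proved here for globally generated $L$, holds for every polarized manifold.

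\begin{thebibliography}{99}
\bibitem{BDDPS}{M. Beck, J. De Loera, M. Develin, J. Pfeifle, and R. Stanley, Coefficients and roots of Ehrhart polynomials, Contemp. Math. 374 (2005), 15--36.}
\bibitem{BGM}{P. Belmans, S. Galkin, and S. Mukhopadhyay, Examples violating Golyshev's canonical strip hypotheses, arXiv:1806.07648.}
\bibitem{BHW}{C. Bey, M. Henk, and J. Wills, Notes on the roots of Ehrhart polynomials, Discrete Comput. Geom. 38 (2007), 81--98.}
\bibitem{BMS}{M. Blickle, M. Musta\c t\u a, and K. Smith, Discreteness and rationality of $F$-thresholds, Michigan Math. J. 57 (2008), 43--61.}
\bibitem{BE}{P. Borwein and T. Erd\'elyi, Polynomials and Polynomial Inequalities, Springer, 1995.}
\bibitem{B}{B. Braun, Norm bounds for Ehrhart polynomial roots, Discrete Comput. Geom. 39 (2008), 191--193.}
\bibitem{BD}{B. Braun and M. Develin, Ehrhart polynomial roots and Stanley's non-negativity theorem, Contemp. Math. 452 (2008), 67--78.}
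\bibitem{EKL}{L. Ein, O. K\"uchle, and R. Lazarsfeld, Local positivity of ample line bundles, J. Differential Geom. 42 (1995), 193--219.}
\bibitem{G}{V. Golyshev, The canonical strip, I, arXiv:0903.2076.}
\bibitem{H}{J. Han, A linear bound for Fujita's freeness conjecture, arXiv:2609.01574.}
\bibitem{HY}{N. Hara and K. Yoshida, A generalization of tight closure and multiplier ideals, Trans. Amer. Math. Soc. 355 (2003), 3143--3174.}
\bibitem{JM}{M. Jonsson and M. Musta\c t\u a, Valuations and asymptotic invariants for sequences of ideals, Ann. Inst. Fourier 62 (2012), 2145--2209.}
\bibitem{KoM}{J. Koll\'ar and T. Matsusaka, Riemann--Roch type inequalities, Amer. J. Math. 105 (1983), 229--252.}
\bibitem{KM}{J. Koll\'ar and S. Mori, Birational Geometry of Algebraic Varieties, Cambridge University Press, 1998.}
\bibitem{L}{R. Lazarsfeld, Positivity in Algebraic Geometry I, II, Springer, 2004.}
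\bibitem{LX}{X. Lu and J. Xiao, The inequalities of Chern classes and Riemann--Roch type inequalities, Adv. Math. (2024).}
\bibitem{MS}{M. Musta\c t\u a and K. Schwede, A Frobenius variant of Seshadri constants, Math. Ann. 358 (2014), 861--878.}
\bibitem{O}{OpenAI, Fujita's freeness conjecture, preprint, September 23, 2026, available at github.com/openai/math.}
\bibitem{S}{R. Stanley, Decompositions of rational convex polytopes, Ann. Discrete Math. 6 (1980), 333--342.}
\bibitem{YZ}{X. Yuan and T. Zhang, Effective bounds of linear series on algebraic varieties and arithmetic varieties, arXiv:1401.5772.}
\end{thebibliography}
\end{document}
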